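\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DL}{\Delta_{\mathsf L}}
\newcommand{\LOCAL}{\textsf{LOCAL}\xspace}
\newcommand{\CONGEST}{\textsf{CONGEST}\xspace}
\newcommand{\Alg}{\textsf{BatchedGreedy}\xspace}

\title{\bfseries A Short Proof of Fast Distributed Vertex Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halld\'orsson, Maus and Nolin showed that $O(1/\eps)+\poly\log\log n$ distributed rounds suffice to partition a graph of maximum degree $\Delta\le\poly\log n$ into $k$ parts in which every node $v$ has $d(v)/k\pm\eps\Delta/k$ neighbors each, for $k$ up to order $\eps^4\Delta/\ln\Delta$. We prove this in two pages, with $\eps^2$ in place of $\eps^4$. The algorithm is Beck's greedy rule, run in $O(1/\eps)$ random batches after one filtering step, and its analysis needs one concentration bound. The proof covers the bipartite version of the theorem. A further short argument gives the \CONGEST version, again for a larger range of $k$.
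\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that the nodes of an $n$-node network must form $k$ groups, and that every node wants its neighbors spread almost evenly over the groups. If degrees are well above $k\log n$, independent random choices do the job. For smaller degrees, the Lov\'asz Local Lemma (LLL)~\cite{EL75} still provides a solution, and resampling algorithms find one in $O(\log n)$ rounds~\cite{MT10,CPS17}. Halld\'orsson, Maus and Nolin~\cite{HMN22} brought this down to $\poly\log\log n$ rounds. How much machinery does this exponential speedup need?

We show that little is needed. A greedy rule from Beck's first algorithm for the LLL~\cite{Beck91} assigns all nodes outside some small components, and a standard deterministic algorithm assigns the rest.

\subsection{Contributions on Splitting Problems}

A partition of the nodes into $k$ parts is a \emph{$k$-vertex splitting with discrepancy $b$} if every part contains $d(v)/k\pm b$ neighbors of every node $v$.

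\begin{theorem}\label{thm:main}
Let $0<\eps\le1$, $2\le\Delta\le\poly\log n$ and $k\le2^{-12}\eps^2\Delta/\ln\Delta$. On graphs of maximum degree $\Delta$, a $k$-vertex splitting with discrepancy $\eps\Delta/k$ can be computed w.h.p.\ in $O(1/\eps)+\poly\log\log n$ rounds of \LOCAL.
\end{theorem}

The hidden constants do not depend on $\eps$ or $k$. This implies the main theorem of~\cite{HMN22}, their Theorem~3, which has $\eps^4$ in the bound on $k$.\footnote{That theorem is phrased for $\eps>0$, but an upper bound on $\eps$ is implicit. For large $\eps$ it would allow $k>(1+\eps)\Delta$, and then no part could contain any neighbor of any node. Any absolute upper bound on $\eps$ reduces to $\eps\le1$ by adjusting the constant.}

\subparagraph{Variants.}
In the \emph{bipartite} problem, one side of a bipartite graph consists of \emph{event nodes} and the other of \emph{variables}. Only the variables join parts, and only the event nodes need evenly split neighborhoods. All degrees are at most $\Delta$, and event nodes have degree at most $\DL\le\Delta$. The next theorem implies \cite[Theorem~4]{HMN22}.

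\begin{theorem}\label{thm:bip}
Let $0<\eps\le1$, $2\le\Delta\le\poly\log n$ and $k\le2^{-12}\eps^2\DL/\ln\Delta$. A bipartite $k$-vertex splitting with discrepancy $\eps\DL/k$ can be computed w.h.p.\ in $O(1/\eps)+\poly\log\log n$ rounds of \LOCAL.
\end{theorem}

\begin{theorem}\label{thm:congest}
There is a universal constant $c>0$ such that Theorems~\ref{thm:main} and~\ref{thm:bip} hold in \CONGEST whenever $k\le c\,\eps^2\DL/(\ln\Delta+\ln\ln n)$, where $\DL=\Delta$ for Theorem~\ref{thm:main}.
\end{theorem}

The \CONGEST theorem in \cite[Section~5]{HMN22} has $\eps^4$ in the numerator and $\ln\Delta\cdot\log^2\log n$ in the denominator.

\subsection{Challenges in the Earlier Proofs}

It is tempting to assign all variables at random and to redo the choices around the few unbalanced nodes. But the set of erased choices depends on those choices, so erasing them can unbalance other nodes, and the repairs can spread.

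The proof in~\cite{HMN22} contains this effect in four steps. It computes a schedule of $O(1/\eps)$ slots, which is an LLL problem with its own shattering and post-shattering phases. It samples slot by slot, retracts a slot next to each failure, and freezes later slots within distance three. It bounds the discrepancy by showing that each node sees retractions in only one slot. Finally, it solves a separate post-shattering instance for every slot. The concurrent work of Davies~\cite{Davies23} also precomputes a partition, and then reverts and defers variables.

Recently, Flin, Ghaffari, Halld\'orsson, Maus and Nolin~\cite{FGHMN26} solved every LLL with $pd^{1000}<1$ in $\poly\log\log n$ rounds of \LOCAL. Up to the constant in the bound on $k$, this implies Theorems~\ref{thm:main} and~\ref{thm:bip}, even without the $O(1/\eps)$ term. In \LOCAL, our contribution is therefore the proof and not the statement. Their algorithm recurses through $O(\log\log\log n)$ auxiliary LLL instances. At each level it computes a ruling set and calls a fast randomized solver for LLLs with an exponential criterion, and that solver is itself a shattering algorithm. Our entire algorithm is one shattering step.

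\subsection{Our Method in a Nutshell}

Let the variables take random parts one after another, and let an event node block its remaining neighbors as soon as it is slightly unbalanced. This is Beck's rule. It bounds the discrepancy by construction, but it is sequential. We run it in $O(1/\eps)$ slots, which the variables choose at random.

The only new danger is that one slot pushes an event node far beyond the threshold. To exclude this, we first drop every overly large group of neighbors that drew the same slot and the same part. Dropping biases what nearby nodes see, possibly in many slots. \emph{We never have to estimate this bias}, because Beck's rule stops an imbalance whatever its cause. Blocking introduces no bias of its own, as it affects only later slots. Hence every unassigned variable is close to a large deviation of an unbiased sum, and these deviations are rare.

Thus there is no schedule to compute, no assignment to undo, and no freezing beyond direct neighbors. There is one post-shattering instance. The error budget is not divided among the slots, which is why $\eps^4$ becomes $\eps^2$.

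\subsection{Further Related Work}

\subparagraph{Shattering.}
The blocking rule and the counting of connected sets go back to Beck~\cite{Beck91} and Alon~\cite{Alon91}; see \cite{BEPS16,FG17} for their distributed use. The idea of sampling in $O(1/\eps)$ slots is from~\cite{HMN22}. Our filter is the first phase of their scheduling algorithm, applied to slot--part pairs instead of slots. Ghaffari, Halld\'orsson, Maus and Nolin~\cite{GHMN26} point out that distant nodes need not be independent in a process with many rounds, and they replace independence by an analysis of sequential sampling. We do the same, using the standard exponential moment bound for martingales~\cite{Freedman75}.

\subparagraph{Small messages.}
Theorem~\ref{thm:congest} uses $O(\log n)$ parallel trials in each cluster of a network decomposition, a technique of Ghaffari~\cite{Ghaffari19} that was adapted to LLLs in~\cite{HMN22,HMP24}. In~\cite{HMN22}, each trial is a run of an LLL algorithm. Here it is one random assignment, scored by the hyperbolic cosine potential of Spencer~\cite{Spencer77}. Cluster-by-cluster derandomization of splitting appears in~\cite{HKM20}.

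\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the one external result behind Theorems~\ref{thm:main} and~\ref{thm:bip}. Section~\ref{sec:local} proves both theorems. The remaining sections are supplements: Section~\ref{sec:congest} proves Theorem~\ref{thm:congest}, and Section~\ref{sec:edge} recalls the application to edge coloring.

\section{Models, Lov\'asz Local Lemma, and Notation}\label{sec:prelim}

\subparagraph{Models.}
Nodes have unique $O(\log n)$-bit identifiers, know the parameters $n,\Delta,\DL,k,\eps$, and exchange messages with their neighbors in synchronous rounds. Messages are unbounded in \LOCAL and have $O(\log n)$ bits in \CONGEST. We fix any constant $\gamma\ge1$, assume that $n$ is large enough, and write \emph{w.h.p.} for probability $1-O(n^{-\gamma})$.

\subparagraph{Lov\'asz Local Lemma.}
An LLL instance consists of independent finite random variables and of events, each determined by some of the variables. Its \emph{dependency graph} joins events that share a variable. Like the earlier proofs, we finish with the derandomized Moser--Tardos algorithm. See \cite[Theorem~3]{FHJM26} for a version with explicit dependence on the identifiers.

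\begin{lemma}[\cite{MT10,GHK18,RG20}]\label{lem:det}
Consider an LLL instance whose events have probability at most $p$ and whose dependency graph has degree at most $d$, where $2ep(d+1)\le1$. Suppose that each component of this graph has at most $N$ events, for a known $N\ge\log_2n$. Then an assignment avoiding all events can be computed deterministically in $\poly\log N$ rounds of \LOCAL on the dependency graph.
\end{lemma}

\subparagraph{Notation.}
We work with the bipartite problem. Let $[K]=\{1,\dots,K\}$, and let $\Gamma(v)$ be the set of variables adjacent to an event node $v$. If the variables $u$ of a set $X$ carry labels $x(u)\in[K]$, put
\[
 D_i(X)=\sum_{u\in X}\Bigl(\mathbf 1[x(u)=i]-\frac1K\Bigr)\qquad(i\in[K]).
\]
We call $X$ \emph{$b$-balanced} if $|D_i(X)|\le b$ for all $i$. Unless we say otherwise, the labels are the parts and $K=k$.

Let $H$ be the graph on the event nodes that joins $v\ne w$ when $\Gamma(v)\cap\Gamma(w)\ne\emptyset$. A ball of radius $r$ in $H$ has at most $(1+\Delta(\Delta-1))^r\le\Delta^{2r}$ nodes. The graph $H^r$ joins nodes at distance at most $r$ in $H$.

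\section{Vertex Splitting in \textsf{LOCAL}}\label{sec:local}

Set $\mu=\DL/k$, $z=\eps\mu/4$ and $q=\lceil4/\eps\rceil$. Our goal is to make every $\Gamma(v)$ $4z$-balanced. Under the hypotheses of Theorem~\ref{thm:bip},
\begin{equation}\label{eq:par}
 \eps^2\mu\ge2^{12}\ln\Delta,\qquad \mu/q\le z,\qquad qk\le\Delta .
\end{equation}

\subsection{Shattering in \texorpdfstring{$O(1/\eps)$}{O(1/epsilon)} Rounds}

\subparagraph{\Alg.}
Each variable $u$ draws a \emph{slot} $t(u)\in[q]$ and a part $x(u)\in[k]$, all uniformly and independently.
\begin{enumerate}
\item \textbf{Filter.} Whenever more than $2z$ neighbors of an event node $v$ drew the same slot--part pair, $v$ is \emph{crowded}, and the neighbors of $v$ that drew this pair are \emph{dropped}.
\item \textbf{Greedy pass.} For $j=1,\dots,q$, do the following. An event node is \emph{open} if the set of its neighbors assigned in earlier slots is $z$-balanced. A variable with slot $j$ is \emph{admitted} if all adjacent event nodes are open. If it is admitted and not dropped, it is permanently \emph{assigned} to the part it drew.
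\end{enumerate}
This takes $O(q)=O(1/\eps)$ rounds, with messages of $O(\log\Delta)$ bits. Let $A$ be the set of all admitted variables, dropped or not, and let $F\subseteq A$ be the set of assigned ones. The variables outside $F$ are \emph{leftover}. Once an event node is not open, none of its neighbors is admitted any more, so its set of assigned neighbors is final.

\subsection{Bounding the Discrepancy}

\begin{lemma}\label{lem:disc}
In every execution, $\Gamma(v)\cap F$ is $3z$-balanced for every event node $v$.
\end{lemma}
\begin{proof}
Consider the last slot, if any, in which a neighbor of $v$ is assigned. Before this slot, the assigned neighbors were $z$-balanced. Because of the filter, each part gains between $0$ and $2z$ neighbors of $v$ in the slot. The average gain lies in the same interval, so each $D_i$ changes by at most $2z$.
\end{proof}

\subsection{Probability of an Imbalance}

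The next lemma is our only concentration bound. To control the deviations at many nodes together, we add them up.

\begin{lemma}\label{lem:conc}
Let $k\le K\le\Delta$, and let the variables draw independent uniform labels from $[K]$ in a fixed order. Let $U$ be a random set of variables such that, for each $u$, the labels drawn before that of $u$ determine whether $u\in U$. Then, for every fixed independent set $S$ of $H$,
\[
 \Pr\bigl[\text{for all $v\in S$, the set $\Gamma(v)\cap U$ is not $z$-balanced}\bigr]\le\Delta^{-62|S|}.
\]
\end{lemma}
\begin{proof}
Fix a label $i_v$ and a sign $\sigma_v\in\{\pm1\}$ for each $v\in S$, and let $Y=\sum_{v\in S}\sigma_vD_{i_v}(\Gamma(v)\cap U)$. The sets $\Gamma(v)$, $v\in S$, are disjoint. So $Y$ is a sum of at most $\DL|S|$ terms, one per variable:
\[
 Y_u=\sigma_v\cdot\mathbf 1[u\in U]\cdot\bigl(\mathbf 1[x(u)=i_v]-1/K\bigr)\qquad(v\in S,\ u\in\Gamma(v)).
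\]
Given the earlier labels, $Y_u$ has mean $0$ and second moment at most $1/k$, and $|Y_u|\le1$. Let $\theta=\eps/8$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\begin{equation}\label{eq:mgf}
 \E\bigl[e^{\theta Y_u}\mid\text{earlier labels}\bigr]\le e^{\theta^2/k}.
\end{equation}
Applying this to one variable after another gives $\E[e^{\theta Y}]\le e^{\theta^2\mu|S|}$. By Markov's inequality and~\eqref{eq:par},
\[
 \Pr\bigl[Y\ge z|S|\bigr]\le e^{(\theta^2\mu-\theta z)|S|}=e^{-\eps^2\mu|S|/64}\le\Delta^{-64|S|}.
\]
The event in the lemma implies $Y\ge z|S|$ for one of the $(2K)^{|S|}\le\Delta^{2|S|}$ choices of labels and signs.
\end{proof}

\subsection{Analysis of \textsf{BatchedGreedy}}

Let $G'$ be the subgraph induced by the leftover variables and their neighbors. Put $m=\lceil\gamma\log_2n\rceil$ and $N=\Delta^8m$, so that $N\le\poly\log n$.

\begin{lemma}\label{lem:shatter}
W.h.p., every connected component of $G'$ has at most $N$ nodes.
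\end{lemma}
\begin{proof}
Call an event node $v$ \emph{skewed} if $\Gamma(v)\cap A$ is not $z$-balanced with respect to the parts drawn. Call it \emph{bad} if it is crowded or skewed. All distances below are in $H$.

\medskip\noindent\emph{(a) Every event node of $G'$ is within distance $2$ of a bad node.}
It suffices to show that each leftover variable $u$ has a neighbor within distance $1$ of a bad node. If $u$ was dropped, it has a crowded neighbor. Otherwise $u$ was not admitted, so it has a neighbor $v$ that ceased to be open. Thus $\Gamma(v)\cap F$ is not $z$-balanced. If $v$ has a dropped neighbor, then $v$ is within distance $1$ of a crowded node. If not, then $\Gamma(v)\cap F=\Gamma(v)\cap A$, and $v$ is skewed.

\medskip\noindent\emph{(b) A fixed independent set $S$ of $H$ is all bad with probability at most $\Delta^{-30|S|}$.}
First take the $K=qk$ slot--part pairs as labels, and let $U$ contain all variables. If $v$ is crowded, then $\Gamma(v)$ is not $z$-balanced for these labels, since $|\Gamma(v)|/K\le\mu/q\le z$. By Lemma~\ref{lem:conc}, a fixed $S'\subseteq S$ is all crowded with probability at most $\Delta^{-62|S'|}$.

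Next condition on all slots, order the variables by slot, and take the parts as labels. Whether a variable is dropped depends only on the parts drawn in its own slot. By induction on the slots, whether a variable is admitted depends only on the parts drawn in strictly earlier slots. So Lemma~\ref{lem:conc} applies with $U=A$, and a fixed $S'\subseteq S$ is all skewed with probability at most $\Delta^{-62|S'|}$.

There are $2^{|S|}$ ways to prescribe ``crowded'' or ``skewed'' for each node of $S$, and in each of them one type occurs at least $|S|/2$ times. The probability in (b) is thus at most $2^{|S|}\Delta^{-31|S|}\le\Delta^{-30|S|}$.

\medskip\noindent\emph{(c) Counting.}
A connected set of $m$ nodes in $H^7$ is the node set of a walk of $2(m-1)$ steps around a spanning tree, so there are at most $n\Delta^{28m}$ such sets. By~(b), except with probability $n\Delta^{-2m}\le n^{-\gamma}$, none of them is both independent in $H$ and all bad. Assume this from now on.

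Let $C$ be the set of event nodes in a component of $G'$; it is connected in $H$. Among the bad nodes within distance $2$ of $C$, choose a maximal set $S$ that is independent in $H$. By~(a) and maximality, the balls of radius $3$ around the nodes of $S$ cover $C$. Each of these balls meets $C$, and $C$ is connected, so $S$ is connected in $H^7$. Hence $|S|<m$, as otherwise $S$ would have a connected subset of size $m$. Therefore $|C|\le\Delta^6m$, and the component has at most $(1+\Delta)|C|\le N$ nodes.
\end{proof}

\subsection{Post-shattering and Proof of Theorems~\ref{thm:main} and~\ref{thm:bip}}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Run \Alg and fix its outcome. Consider the LLL instance in which each leftover variable draws a fresh uniform part, and each event node $v$ of $G'$ must avoid the event that $\Gamma(v)\setminus F$ is not $z$-balanced. This event has probability at most $\Delta^{-62}$, by Lemma~\ref{lem:conc} with $S=\{v\}$ and with $U$ the fixed set of leftover variables. The dependency graph has degree less than $\Delta^2$, and a round on it takes two rounds on $G'$. By Lemma~\ref{lem:shatter}, w.h.p.\ its components have at most $N$ events. Lemma~\ref{lem:det} then solves the instance in $\poly\log N=\poly\log\log n$ rounds. With Lemma~\ref{lem:disc}, for all $v$ and $i$,
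\[
 |D_i(\Gamma(v))|\le|D_i(\Gamma(v)\cap F)|+|D_i(\Gamma(v)\setminus F)|\le3z+z=\eps\DL/k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each node simulates one variable and one event node, and its event node is adjacent to the variables of its neighbors. Apply Theorem~\ref{thm:bip} to this $2n$-node instance, with $\DL=\Delta$.
\end{proof}

\section{Vertex Splitting in \textsf{CONGEST}}\label{sec:congest}

The only step above that uses large messages is the call to Lemma~\ref{lem:det}. Under the hypothesis of Theorem~\ref{thm:congest}, we can replace it without using any LLL algorithm.

\subsection{Network Decomposition}

\begin{lemma}[\cite{RG20,GGR21,MU21}]\label{lem:nd}
Consider a graph whose components have at most $N$ nodes, for a known $N\ge\log_2n$. With identifiers and messages of $\Theta(\log n)$ bits, the following can be computed deterministically in $\poly\log N$ rounds: a partition of the nodes into clusters, a coloring of the clusters with $Q=O(\log N)$ colors, and for each cluster a rooted tree in the graph that contains it. Distinct clusters of the same color are at distance at least $3$, the trees have depth $\poly\log N$, and each edge lies in at most $\poly\log N$ trees.
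\end{lemma}

\subsection{Proof of Theorem~\ref{thm:congest}}

\begin{proof}
As before, it suffices to treat the bipartite problem. Take $c\le2^{-12}$, run \Alg, and apply Lemma~\ref{lem:nd} to $G'$. By Lemma~\ref{lem:disc}, it remains to make every $\Gamma(v)\setminus F$ $z$-balanced. For an event node $v$ of $G'$, let $X_v$ be the set of its leftover neighbors that have received their final part so far. With $\theta=\eps/8$, define
\[
 \phi_v=e^{-\theta^2|X_v|/k}\sum_{i\in[k]}\bigl(e^{\theta D_i(X_v)}+e^{-\theta D_i(X_v)}\bigr).
\]
Initially $\phi_v=2k$. By~\eqref{eq:mgf}, giving fresh uniform parts to further variables does not increase $\phi_v$ in expectation.

Process the $Q$ colors in turn. For a cluster $\mathcal C$ of the current color, let $W_{\mathcal C}$ be the set of event nodes adjacent to its variables. These sets are disjoint. Each cluster draws $2m$ independent uniform assignments of its variables and keeps one that minimizes $\sum_{v\in W_{\mathcal C}}\lceil\phi_v\rceil$. By Markov's inequality, a trial more than doubles $\sum_{v\in W_{\mathcal C}}\phi_v$ with probability at most $1/2$. So w.h.p.\ every cluster has a trial that does not. Let $\Phi$ be the sum of the $\phi_v$ over a component of $G'$. Processing one color then turns $\Phi$ into at most $2\Phi+N$, where $N$ accounts for the rounding. Thus $\Phi+N$ at most doubles, and throughout
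\[
 \Phi+N\le M:=2^Q(2k+1)N\le(\Delta\ln n)^{O(1)}.
\]
If $|D_i(X_v)|>z$ held at the end for some $v$ and $i$, we would have
\[
 \phi_v>e^{\theta z-\theta^2\mu}=e^{\eps^2\mu/64}\ge(\Delta\ln n)^{1/(64c)}.
\]
This exceeds $M$ when $c$ is a small enough universal constant, a contradiction.

It remains to bound the communication. A trial that does not more than double the potential has rounded sum at most $2\Phi+N<M$. Capping each $\lceil\phi_v\rceil$ at $M$ therefore does not change the minimizers. Each variable sends its $2m$ parts to its neighbors. Each $v\in W_{\mathcal C}$ sends its $2m$ capped values to one neighbor in $\mathcal C$. These vectors are summed along the tree of $\mathcal C$, and the root announces the best trial. Every vector has $O(\log n\cdot\log N)$ bits and fits into $O(\log N)$ messages. All $Q$ colors together thus take $\poly\log N=\poly\log\log n$ rounds.
\end{proof}

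\section{Application: \texorpdfstring{$(1+\eps)\Delta$}{(1+epsilon)Delta}-Edge Coloring}\label{sec:edge}

For completeness, we recall in \LOCAL the reduction by which~\cite{HMN22} obtain their main application. It uses the following result for small degrees, which combines \cite{CHLPU20} with the LLL algorithm of \cite{FG17,RG20,GHMN26}. For every constant $\delta>0$ there is a $D_0$ such that, for $D\ge D_0$, graphs of maximum degree at most $D$ can be edge colored with at most $(1+\delta)D$ colors in $\poly(D,\log\log n)$ rounds, w.h.p.

\begin{corollary}[\cite{HMN22,Davies23}]
For every constant $\eps>0$ there is a $\Delta_0$ such that graphs of maximum degree $\Delta\ge\Delta_0$ can be $(1+\eps)\Delta$-edge colored w.h.p.\ in $\poly\log\log n$ rounds of \LOCAL.
\end{corollary}
\begin{proof}
Let $\delta=\min\{\eps,1\}/7$. If $\Delta>\ln^2n$, each edge joins one of $r=\lceil\Delta/\ln^2n\rceil$ classes at random. By a Chernoff bound, w.h.p.\ each class has maximum degree at most $D=\lfloor(1+\delta)\Delta/r\rfloor=\Theta(\log^2n)$. If $\Delta\le\ln^2n$, let $r=1$ and $D=\Delta$.

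Apply Theorem~\ref{thm:bip} to each class, with the edges as variables, the vertices as event nodes, degree bound $D$, accuracy $\delta$ and $k=\lfloor2^{-12}\delta^2D/\ln D\rfloor$. This gives $rk$ subgraphs of maximum degree at most $D'=\lfloor(1+\delta)D/k\rfloor=\Theta(\log D)$, which is $O(\log\log n)$. Here $k\ge1$ and $D'\ge D_0$ if $\Delta_0$ is large enough. Color the subgraphs in parallel, with disjoint palettes, by the result quoted above. The number of colors is at most $rk(1+\delta)D'\le(1+\delta)^3\Delta\le(1+\eps)\Delta$.
\end{proof}

\end{document}
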